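\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem*{vois}{Neighbouring function}
\newcommand{\complete}{\text{\textsc{complete}}}
\newcommand{\neigh}{\text{\textsc{neighbours}}}

\title{Efficient enumeration of maximal induced circle\\ and permutation subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an arbitrary graph $G$, we want to list the inclusion-wise maximal sets of vertices that induce a circle graph, or a permutation graph. To our knowledge, no output-polynomial algorithm was known for either problem. We solve both with polynomial delay, as well as their connected versions.

Our starting point is the \emph{Proximity Search} algorithm of Brosse, Lagoutte, Limouzy, Mary and Pastor for cographs, which adds a vertex as a twin of another one and removes the vertices that tell them apart. We add vertices as new chords of a chord diagram, and remove the chords whose crossings with them disagree with $G$. Long induced cycles are handled by a second operation: the cycle is first closed with a substitute path, which is then corrected one vertex at a time.
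\end{abstract}

\section{Introduction}

Fix a hereditary graph class $\Pi$. We consider the problem of listing all inclusion-wise maximal induced subgraphs of an input graph $G$ that belong to $\Pi$. No assumption is made on $G$. In this paper, $\Pi$ is the class of \emph{circle graphs} (intersection graphs of chords of a circle) or the class of \emph{permutation graphs} (intersection graphs of segments joining two parallel lines). Every cograph is a permutation graph, and every permutation graph is a circle graph. Both classes are classical \cite{golumbic}, and circle graphs are to vertex-minors much what planar graphs are to minors \cite{grid}.

The number of solutions can be exponential, so running times are measured against the output \cite{jyp}. An algorithm is \emph{output polynomial} if its total time is polynomial in the sizes of the input and of the output. It is \emph{incremental polynomial} if the same holds for every initial part of the output. It has \emph{polynomial delay} if the wait for each new solution, and for termination, is polynomial in the input size alone.

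The complements of our solutions are the minimal transversals of the hypergraph of forbidden induced subgraphs of $G$. When $\Pi$ has finitely many minimal obstructions, this gives an incremental polynomial algorithm \cite{eg}. Our two classes have infinitely many: the induced cycles of length at least five for permutation graphs, and the same cycles with a universal vertex for circle graphs. Moreover, minimal transversals are now known to be hard to list. There is no output-polynomial algorithm in general under ETH \cite{kkw}, and no polynomial-delay algorithm for hyperedges of size at most four under SETH \cite{mary}.

Two other general methods do not apply directly. Flashlight search relies on the extension problem, which is NP-hard for every nontrivial hereditary class \cite{bllmp}. The framework of Cohen, Kimelfeld and Sagiv \cite{cks} gives polynomial delay when the \emph{restricted problem}, in which $G-v\in\Pi$ for some vertex $v$, can be solved in polynomial time. Cao \cite{cao} showed that this is impossible for a class containing all star forests, as ours do.

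There remains the traversal of a graph of solutions, used by Schwikowski and Speckenmeyer \cite{ss} for forests. Conte and Uno \cite{cu} developed it into \emph{Proximity Search} and obtained polynomial delay for bipartite, chordal and $k$-degenerate graphs. Cao \cite{cao} added interval and trivially perfect graphs, and Brosse, Lagoutte, Limouzy, Mary and Pastor \cite{bllmp} added cographs. None of these results covers permutation or circle graphs, and we know of no output-polynomial algorithm for either class.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|}
\hline
Class $\Pi$ & Max.\ induced subgraphs & Max.\ connected induced subgraphs\\\hline
Chordal & poly.\ delay \cite{cu} & poly.\ delay \cite{cu}\\\hline
Interval & poly.\ delay \cite{cao} & poly.\ delay \cite{cao}\\\hline
Circle & poly.\ delay, Theorem \ref{thm:circle} & poly.\ delay, Theorem \ref{thm:conn}\\\hline
Permutation & poly.\ delay, Theorem \ref{thm:perm} & poly.\ delay, Theorem \ref{thm:conn}\\\hline
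\end{tabular}
\caption{Known and new algorithms for four classes of intersection graphs.}
\label{tab}
\end{table}

Our results are summarised in Table \ref{tab}. They follow the idea of \cite{bllmp}. A cograph can be built by adding twins, and such a step can be imitated inside any solution: to make $x$ a twin of $y$, remove the symmetric difference of their neighbourhoods. We need a construction for circle graphs whose steps can be imitated in the same way.

In Section \ref{sec:prime}, we give such a construction for the graphs that are prime for the split decomposition. Each step adds a few vertices or a long path. This section is in the spirit of the recognition algorithm of Gabor, Supowit and Hsu \cite{gsh}, and of the theorem of Ehrenfeucht and Rozenberg \cite{er} on modules. We include proofs of the exact statements that we use.

In Section \ref{sec:circle}, we give the algorithm for circle graphs. A step adding a few vertices is imitated by inserting chords and removing symmetric differences; Cao \cite{cao} inserts intervals in a similar manner. The main difficulty lies in the long paths. A path has exponentially many chord diagrams, only one of which can be closed into a cycle, and the algorithm does not know which path of the current solution it should close. We close some path with the right ends, and we use the resulting cycle to keep the diagram in shape while the path is corrected. As with the retaliation-free paths of \cite{cao}, vertices of the target may be lost on the way. An induction on the number of connected components protects the rest of the target.

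Finally, Section \ref{sec:perm} deals with permutation graphs and Section \ref{sec:conn} with connected solutions. All the algorithms use exponential space, and we make no attempt to reduce the degree of the delay, which is large.

\section{Notations and definitions}

Graphs are finite and simple, and $n$ is the number of vertices of the input graph $G$. A set of vertices is identified with the subgraph that it induces. We write $X+v$ for $X\cup\{v\}$, $X-v$ for $X\setminus\{v\}$, and $\triangle$ for the symmetric difference. Open and closed neighbourhoods are denoted by $N(\cdot)$ and $N[\cdot]$. Two disjoint sets are \emph{anticomplete} if no edge joins them. A \emph{module} is a set $M$ such that every other vertex is adjacent to all of $M$ or to none of it. The two vertices of a module of size two are \emph{twins}. Every graph with at least two vertices and no induced $P_4$ has twins \cite{corneil}.

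A \emph{split} \cite{cunningham} is a partition $(V_1,V_2)$ of the vertices, with $|V_1|,|V_2|\geq 2$, such that all the vertices of $V_1$ having a neighbour in $V_2$ have the same neighbours in $V_2$. This condition is symmetric in $V_1$ and $V_2$. A graph is \emph{prime} if it is connected, has at least five vertices and has no split. A prime graph has no twins and no cut vertex, so its minimum degree is at least two. The following graphs are prime: the \emph{holes} (cycles of length at least five), the \emph{house} (a $C_4$ and a vertex adjacent to two consecutive vertices of it), the \emph{gem} (a $P_4$ and a universal vertex), and the \emph{domino} (two $C_4$'s sharing an edge).

A \emph{diagram} of a graph $F$ is a cyclic word in which every vertex occurs twice, such that two vertices are adjacent exactly when their occurrences alternate. We call the vertices \emph{chords} and their occurrences \emph{ends}, and we say that alternating chords \emph{cross}. The circle graphs are the graphs having a diagram. Erasing from a diagram $D$ the letters outside a set $A$ gives its \emph{restriction} $D|_A$. A diagram of an induced subgraph of $F$ \emph{extends to} $F$ if it is the restriction of a diagram of $F$. The \emph{gaps} of $A$ are the arcs between consecutive ends of chords of $A$.

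\begin{thm}[\cite{bouchet,gsh}]\label{thm:unique}
One can decide in polynomial time whether a graph is a circle graph, and if so compute a diagram. A prime circle graph has only one diagram, up to rotation and reflection.
\end{thm}

\begin{lem}\label{lem:basic}
Let $A$ be a connected set, $O$ a set anticomplete to $A$, and $D$ a diagram of $A\cup O$.
\begin{enumerate}
\item[(a)] Each component of $O$ has all its ends in one gap of $A$.
\item[(b)] If $D|_A$ extends to a graph $F$, then $D$ extends to the disjoint union of $F$ and $O$.
\end{enumerate}
Moreover, the following are circle graphs:
\begin{enumerate}
\item[(c)] the graph obtained by gluing two circle graphs at one vertex;
\item[(d)] any graph consisting of an induced path and one more vertex.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $A$ is connected, it lies entirely on one side of any chord of $O$. So this chord has both ends in one gap. Chords lying in different gaps do not cross.

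(b) Take a diagram of $F$ extending $D|_A$. At the end of each gap of $A$, write as one block the letters of $O$ that $D$ has in this gap.

(c) From diagrams $z\alpha z\beta$ and $z\alpha' z\beta'$ of the two graphs, form $z\alpha\alpha' z\beta'\beta$.

(d) Let $q_1q_2\ldots$ be the path and $b$ the other vertex. Start from $q_1bq_1b$ or $q_1q_1bb$. Reading the word backwards if necessary, replace a factor $q_ib$ by $q_{i+1}q_ibq_{i+1}$ if $q_{i+1}$ is adjacent to $b$, and by $q_{i+1}q_iq_{i+1}b$ otherwise. An end of $q_{i+1}$ is now next to an end of $b$, so we can continue.
\end{proof}

\section{Prime graphs: construction by ears}\label{sec:prime}

We show here how to build a prime graph from any of its vertices. Let $H$ be a prime induced subgraph of a graph $B$, let $u\in H$ and let $y\notin H$. We say that $y$ is \emph{pendant at} $u$ if $u$ is its only neighbour in $H$, and that $y$ is a \emph{twin of} $u$ if $u$ and $y$ are twins in $H+y$. Let $C_u$ be the set of vertices of these two kinds. Since $H$ has no twins and no vertex of degree one, the sets $C_u$ are pairwise disjoint. In particular, vertices in different sets $C_u$ have different nonempty neighbourhoods in $H$.

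\begin{lem}\label{lem:one}
If $y\notin H$ has a neighbour in $H$ and belongs to no set $C_u$, then $H+y$ is prime.
\end{lem}

\begin{proof}
As $H$ has no split, a split of $H+y$ must have a side $\{u,y\}$. The vertex $u$ has a neighbour on the other side. Hence $y$ has either the same neighbours there as $u$, or none, and $y\in C_u$.
\end{proof}

For $u\neq u'$, two vertices $y\in C_u$ and $y'\in C_{u'}$ are \emph{coherent} if they are adjacent exactly when $y$ is a twin of $u$, $y'$ is a twin of $u'$, and $uu'$ is an edge.

\begin{defi}[Ear]
An \emph{ear} of $H$ is a set $X\subseteq B\setminus H$ of one of three kinds:
\begin{enumerate}
\item a single vertex $y$ such that $H+y$ is prime;
\item two vertices $y\in C_u$ and $y'\in C_{u'}$, with $u\neq u'$, that are not coherent;
\item a path $yz_1\ldots z_hy'$ with $h\geq1$, $y\in C_u$, $y'\in C_{u'}$ and $u\neq u'$, such that no $z_i$ has a neighbour in $H$, and $X$ contains no other edge except possibly $yy'$.
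\end{enumerate}
\end{defi}

\begin{lem}\label{lem:ear}
If $X$ is an ear of $H$, then $H\cup X$ is prime. If $B$ is prime and $H\neq B$, then $H$ has an ear.
\end{lem}

\begin{proof}
Let $X$ be of the second or third kind, and suppose that the connected graph $H\cup X$ has a split $(V_1,V_2)$. As $H$ is prime, we may assume $|V_1\cap H|\leq1$. Call a vertex of $V_1$ \emph{active} if it has a neighbour in $V_2$.

Suppose that $V_1\cap H=\varnothing$. Since $y$ and $y'$ have different nonempty neighbourhoods in $H$, they are not both in $V_1$; say $y'\in V_2$. As $|V_1|\geq2$, the ear is of the third kind. Let $w$ and $w'$ be the first and last vertices of $V_1$ along the path. Then $w'$ is one of the $z_i$, and it is active. But $w$ has a neighbour in $V_2$ that is not adjacent to $w'$, namely a vertex of $H$ if $w=y$, and its predecessor otherwise. This is a contradiction.

Suppose now that $V_1\cap H=\{u_0\}$. Then $u_0$ is active, so no $z_i$ is active. If $y$ or $y'$ lies in $V_1$, it is a twin of $u_0$ when active, and pendant at $u_0$ otherwise. So they are not both in $V_1$; say $y'\in V_2$. For an ear of the third kind, the last vertex of $V_1$ along the path is active, hence it is $y$. Then $z_1\in V_2$ is adjacent to $y$ but not to $u_0$, a contradiction. For an ear of the second kind, we have $u_0=u$ and $V_1=\{u,y\}$. Then $y$ is adjacent to $y'$ exactly when $y$ is active and $u$ is adjacent to $y'$. This means that $y$ and $y'$ are coherent, again a contradiction.

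For the second statement, suppose that $H$ has no ear. By Lemma \ref{lem:one}, $B\setminus H$ consists of the sets $C_u$ and of a set $W$ anticomplete to $H$. Since $B$ is connected, some $C_u$ is nonempty. Let $V_1$ consist of $u$, of $C_u$, and of the components of $W$ having a neighbour in $C_u$. These components have no neighbour in another set $C_{u'}$, since a shortest path through one of them would give an ear of the third kind. By coherence, the only vertices of $V_1$ with a neighbour outside $V_1$ are $u$ and its twins, and they all have the same neighbours there. So $V_1$ is a side of a split of $B$, a contradiction.
\end{proof}

The construction also needs a starting graph that contains a prescribed vertex.

\begin{lem}\label{lem:base}
Every vertex $m$ of a prime graph $B$ belongs to a prime induced subgraph that either has at most six vertices, or consists of $m$ and a path $aqz_1\ldots z_hq'a'$ with the following properties: $a$ and $a'$ are the only neighbours of $m$ in this subgraph, and each $z_i$ has degree two in it.
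\end{lem}

\begin{proof}
Let $L=N(m)$. Suppose first that $B\setminus N[m]$ has a component $Q$ with at least two vertices. As $Q$ is not a side of a split, it contains vertices $q,q'$ with different nonempty neighbourhoods in $L$. Choose them at minimum distance in $Q$, and let $qz_1\ldots z_hq'$ be a shortest path between them in $Q$, with $h\geq0$. No $z_i$ has a neighbour in $L$. By symmetry, there is $a'\in L$ adjacent to $q'$ but not to $q$. Let $a\in L$ be a neighbour of $q$. We check that the path together with $m,a,a'$ is prime.
\begin{itemize}
\item If neither $aq'$ nor $aa'$ is an edge, we have a hole.
\item If only $aa'$ is an edge, we have a cycle of length at least four and a vertex adjacent to two consecutive vertices of it. This is a house, or it is prime by Lemma \ref{lem:one}.
\item If only $aq'$ is an edge, we have a house for $h=0$ and a domino for $h=1$. For $h\geq2$ we have a hole with the ear $\{m,a'\}$, and Lemma \ref{lem:ear} applies.
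\item If both are edges, we have a gem for $h=0$. For $h\geq1$, the graph without $m$ is prime as in the second case, and Lemma \ref{lem:one} applies to $m$.
\end{itemize}

Suppose now that $B\setminus N[m]$ is a stable set $Q$. If $Q$ is empty, then $L$ has no twins, so it contains an induced $P_4$, which forms a gem with $m$. Assume that $Q$ is not empty. Each $q\in Q$ has at least two neighbours, all in $L$. If some $a'\in L\setminus N(q)$ is adjacent to $a\in N(q)$ but not to $b\in N(q)$, then $\{m,q,a,b,a'\}$ is a house or a gem. So we may assume that every $N(q)$ is a module of $L$.

Choose $q\in Q$ with $N(q)$ inclusion-wise minimal. This set is not a module of $B$, as it would be a side of a split. Hence there are $q'\in Q$, $a\in N(q)\cap N(q')$ and $b\in N(q)\setminus N(q')$. By minimality, there is $b'\in N(q')\setminus N(q)$. Since $N(q)$ and $N(q')$ are modules of $L$, the set $\{a,b,b'\}$ is stable or a clique. In the first case, $\{m,a,b,b',q,q'\}$ is a domino. In the second, $\{a,b,b',q,q'\}$ is a gem, and Lemma \ref{lem:one} applies to $m$.
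\end{proof}

\section{Circle graphs}\label{sec:circle}

Our algorithm computes one diagram of each solution, and we have no control over which one. So we first look for situations in which every diagram of a subgraph can be extended.

\subsection{Extending diagrams}

\begin{defi}[Lobe]
A \emph{lobe} of a graph is a pair $(M,m)$, with $M\neq\varnothing$ and $m\notin M$, such that $M+m$ is connected and every vertex outside $M$ either has no neighbour in $M$, or has the same neighbours in $M$ as $m$. Vertices of the latter kind are called \emph{copies} of $m$.
\end{defi}

The next lemma is an instance of the known description of diagrams by the split decomposition (see \cite{cfk}).

\begin{lem}\label{lem:lobe}
Let $(M,m)$ be a lobe of a circle graph $F$.
\begin{enumerate}
\item[(a)] If $x\in M$ is adjacent to $m$ and $D$ is a diagram of $(F\setminus M)+x$, then $D|_{F\setminus M}$ extends to $F$.
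\item[(b)] If $M'\subseteq M$ and $M'+m$ is prime, then every diagram $D$ of $(F\setminus M)\cup M'$ extends to $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=m\alpha m\beta$ be a diagram of $M+m$.

(a) Write $D=x\alpha'x\beta'$. The chords crossing $x$ in $D$ are the copies of $m$, so $\alpha\alpha'\beta\beta'$ is a diagram of $F$.

(b) The set $M'$ is connected and has at least four vertices. We claim that every copy $m'$ of $m$ has its ends in the same two gaps of $M'$ as $m$. By Theorem \ref{thm:unique}, a rotation or reflection takes $D|_{M'+m'}$, with $m'$ renamed $m$, to $D|_{M'+m}$. It induces a symmetry of $D|_{M'}$ that maps each chord to itself, and it suffices to show that this symmetry is the identity.

A nontrivial rotation would be a half-turn, and $M'$ would be a clique. For a reflection, at most one chord lies on the axis and the others are pairwise disjoint, so $M'$ would be a star. In both cases $M'$ has three vertices that are pairwise twins. Two of them remain twins in $M'+m$, which is impossible. This proves the claim.

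By Theorem \ref{thm:unique} again, we may assume that $E$ and $D$ agree on $M'+m$. For each gap $g$ of $M'$, let $\delta_g$ be the word that $D$ has in $g$. Modify $E$ as follows: if $g$ contains an end of $m$, replace this letter by $\delta_g$, and otherwise write $\delta_g$ at the end of $g$. The resulting word restricts to $D$ and to $E|_M$. By the claim, each copy of $m$ crosses the same chords of $M$ as $m$ does in $E$. By Lemma \ref{lem:basic}(a), every other chord outside $M$ has both ends in one block $\delta_g$, so it crosses no chord of $M$. We have obtained a diagram of $F$.
\end{proof}

\begin{defi}[Thread]
A \emph{thread} of a graph is an induced path with at least two vertices, all of which have degree two in the graph. Each extremity of a thread has one neighbour outside it, called an \emph{outer neighbour}.
\end{defi}

\begin{lem}\label{lem:thread}
Let $D$ be a diagram of a connected graph $F$.
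\begin{enumerate}
\item[(a)] Let $x$ and $y$ be adjacent vertices of degree two. Then $D$ extends to the graph obtained by adding a vertex adjacent to $x$ and $y$ only. Moreover, subdividing $xy$ gives a circle graph.
\item[(b)] Let $P$ be a thread such that $F\setminus P$ is connected. Let $F'$ be obtained by replacing $P$ by a thread of any length with the same outer neighbours. Then $D|_{F\setminus P}$ extends to $F'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The ends of $x$ and $y$ cut the circle into four arcs. Let $x'$ and $y'$ be the other neighbours of $x$ and $y$. If $x'\neq y'$, then $x'$ lies on one side of $y$ and $y'$ lies on one side of $x$. So one of the four arcs contains no end of $x'$ or $y'$, and this is also true if $x'=y'$. Any chord with an end in this arc has both ends there. As $F$ is connected, the arc is empty. Hence $D$ has a factor $xy$, up to reflection. Replacing it by $zxyz$ adds a common neighbour $z$, and replacing it by $zyxz$ subdivides the edge.

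(b) The subdivision above lengthens $P$ by one vertex without changing $D|_{F\setminus P}$. To shorten $P=p_1\ldots p_k$ when $k\geq3$, note that $F\setminus P$ lies on one side of $p_2$. Reverse the word on the other side, and erase $p_2$. The reversal only affects pairs of chords that both cross $p_2$, so its only effect is to make $p_1$ and $p_3$ cross.
\end{proof}

\subsection{The neighbouring function}

With Section \ref{sec:perm} in mind, we fix a set $Z$ of at most one vertex of $G$. A set is \emph{admissible} if it contains $Z$ and induces a circle graph. The \emph{solutions} are the maximal admissible sets. The function $\complete$ adds vertices to an admissible set greedily until it is a solution, and runs in polynomial time by Theorem \ref{thm:unique}.

\begin{vois}
Let $S$ be a solution, and compute a diagram $D_S$ of it. Choose a set $Y$ of one to six vertices of $G$. Choose a word $D'$ obtained from $D_S$ by erasing the letters of $Y$, and then inserting each letter of $Y$ twice, at arbitrary places. Writing $N_{D'}(y)$ for the set of chords crossing $y$ in $D'$, let
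$$S_0:=(S\setminus Y)\setminus\bigcup_{y\in Y}\bigl(N_G(y)\triangle N_{D'}(y)\bigr).$$
\begin{itemize}
\item A \emph{short move} produces $\hat S:=S_0\cup Y$.
\item For a \emph{long move}, choose also $s,t\in Y$ and an arc $J$ of $D_S$. Let $V_J$ be the set of chords of $D_S$ with both ends in $J$. If $G$ has a path from $s$ to $t$ whose inner vertices are all in $V_J$, let $\Gamma$ be a shortest one, and produce $\hat S:=(S_0\setminus N_G[\Gamma])\cup Y\cup\Gamma$.
\end{itemize}
Then $\neigh(S)$ is the set of all $\complete(\hat S)$, over all the choices for which $\hat S$ is admissible.
\end{vois}

There are $O(n^6)$ choices for $Y$, $O(n^{12})$ for $D'$ and $O(n^2)$ for $J$, so $\neigh(S)$ is computable in polynomial time.

The algorithm is the usual one for Proximity Search \cite{cu}. It runs a depth-first search along $\neigh$ from $\complete(Z)$, and stores the visited solutions in a trie. A solution is output before its recursive calls if its depth is even, and after them otherwise. The delay is then polynomial, and no solution is output twice. What we have to prove is that all solutions are visited.

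\subsection{Reaching every solution}

Say that a set is \emph{covered} if it is contained in a visited solution. We will show that all admissible sets are covered. The first two lemmas describe what the two moves achieve.

\begin{lem}\label{lem:short}
Let $T$ be admissible, let $Y\subseteq T$ have one to six vertices, and let $A$ be a covered set containing $T\setminus Y$. Suppose that $D|_{T\setminus Y}$ extends to $T$ for every diagram $D$ of $A$. Then $T$ is covered.

In particular, if $A$ is admissible and covered, and $v$ has at most one neighbour in $A$, then $A+v$ is covered.
\end{lem}

\begin{proof}
Let $S\supseteq A$ be a visited solution. Since $D_S|_{T\setminus Y}$ extends to $T$, we can choose $D'$ so that $D'|_T$ is a diagram of $T$. Then $T\setminus Y\subseteq S_0$. By definition of $S_0$, the restriction of $D'$ to $S_0\cup Y$ is a diagram of this set. So the short move produces an admissible superset of $T$.

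For the last statement, any diagram of $A$ extends to $A+v$: replace an occurrence of the neighbour $u$ of $v$ by $vuv$, or insert $vv$ if there is no such neighbour.
\end{proof}

Let $P$ be a thread of an admissible set $T$, with extremities $s$ and $t$. We call $P$ \emph{removable} if it has at least three vertices, it avoids $Z$, and its outer neighbours lie in the same component $R$ of $T\setminus P$. We then put $O=T\setminus(P\cup R)$, which is anticomplete to $R\cup P$. We write $T^-$ for the graph obtained from $T$ by deleting the inner vertices of $P$ and adding the edge $st$.

\begin{defi}[Detour]
A \emph{detour} of $P$ is an induced path $P'$ of $G$ from $s$ to $t$ such that its inner vertices lie outside $R\cup O$, none of them has a neighbour in $R$, and at most one of them has neighbours in $O$. We write $T[P']=R\cup O\cup P'$.
\end{defi}

By Lemma \ref{lem:thread}(b), $T^-$ is a circle graph, and so is $R\cup P'$ for every detour $P'$.

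\begin{lem}\label{lem:long}
Let $P$ be a removable thread of an admissible set $T$. Suppose that:
\begin{enumerate}
\item[(i)] every admissible set with fewer components than $T$ is covered;
\item[(ii)] some covered set $A$ contains $T\setminus\{s,t\}$;
\item[(iii)] some set $Y\subseteq R\cup\{s,t\}$ of at most six vertices contains $s$, $t$ and the outer neighbours of $P$, and $D|_{(R\cup O)\setminus Y}$ extends to $T^-$ for every diagram $D$ of $A$.
\end{enumerate}
Then $T[P']$ is covered for some detour $P'$ of $P$.
\end{lem}

\begin{proof}
Let $S\supseteq A$ be a visited solution. By Lemma \ref{lem:basic}(a), the inner vertices of $P$ lie in one gap $J$ of $R$ in $D_S$. The set $V_J$ is anticomplete to $R$.

Suppose first that no path of $G$ from $P$ to $O$ has all its inner vertices in $V_J$. By (iii), we can choose $D'$ so that it restricts to a diagram of $T^-$. Consider the long move given by $Y$, $D'$, $s$, $t$ and $J$. Its path $\Gamma$ exists, since $P$ is a candidate, and it is induced. By assumption, $\Gamma$ is anticomplete to $O$, so it is a detour. The set $(R\cup O)\setminus Y$ is contained in $S_0$ and avoids $N_G[\Gamma]$. Hence $T[\Gamma]\subseteq\hat S$.

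The restriction of $D'$ to $(S_0\setminus N_G[\Gamma])\cup Y$ represents the subgraph induced by this set, plus the edge $st$. In this graph $s$ and $t$ have degree two, and $\hat S$ is obtained by subdividing $st$ repeatedly. By Lemma \ref{lem:thread}(a), applied in the component of $s$, the set $\hat S$ is admissible. So $T[\Gamma]$ is covered.

Suppose now that there is such a path from $P$ to $O$. Let $c_1,\ldots,c_r$ be the inner vertices of a shortest one, where $r\geq1$. They induce a path, they lie outside $T$, and they have no neighbour in $R$. Only $c_1$ has neighbours in $P$, and only $c_r$ has neighbours in $O$. Let $p$ and $p'$ be the first and last neighbours of $c_1$ along $P$. If they are equal or adjacent, let $P'=P$. Otherwise, let $P'$ be obtained from $P$ by replacing the vertices strictly between $p$ and $p'$ by $c_1$.

In each case $P'$ is a detour, and $(R\cup P')+c_1$ is a circle graph, by Lemma \ref{lem:basic}(c) or Lemma \ref{lem:thread}. The set $O+c_r$ is a circle graph too, being contained in $S$. By Lemma \ref{lem:basic}(c), the set $T[P']\cup\{c_1,\ldots,c_r\}$ is admissible. It has fewer components than $T$, so it is covered by (i).
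\end{proof}

The next lemma is the core of the proof. Its last step is the proximity argument proper: a detour is close to a thread when they have a long common prefix.

\begin{lem}\label{lem:main}
Let $\kappa\geq1$, and suppose that every admissible set with fewer than $\kappa$ components is covered. Let $T$ be an admissible set with $\kappa$ components, and let $(M,m)$ be a lobe of $T$ with $M\cap Z=\varnothing$. If $(T\setminus M)+x$ is covered for every neighbour $x\in M$ of $m$, then $T$ is covered.
\end{lem}

\begin{proof}
We use induction on $|M|$, for all sets $T$ at once. Let $B=M+m$. Suppose that $M'$ is a nonempty proper subset of $M$ such that $M'+m$ is connected. Then $T(M'):=(T\setminus M)\cup M'$ has $\kappa$ components, and $(M',m)$ is a lobe of it that satisfies the assumptions. So $T(M')$ is covered, by induction.

\paragraph{1) Reduction to a prime lobe.}
If $|M|\leq6$, we conclude by Lemma \ref{lem:lobe}(a) and Lemma \ref{lem:short} with $Y=M$. Assume that $|M|\geq7$.

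Suppose that $B$ has a split $(M_1,V_2)$, where $m\in V_2$. Let $m_1\in V_2$ have a neighbour in $M_1$. Then $(M_1,m_1)$ is a lobe of $T$, and $|M_1|<|M|$. For every neighbour $x\in M_1$ of $m_1$, the set $V_2+x$ is connected. So $(T\setminus M_1)+x=T((M\setminus M_1)+x)$ is covered. By induction applied to $M_1$, the set $T$ is covered. We may thus assume that $B$ is prime.

\paragraph{2) The last step of the construction.}
There are two cases.

In the first case, some proper prime induced subgraph of $B$ contains $m$. Let $H$ be a maximal one. By Lemma \ref{lem:ear}, $X=B\setminus H$ is an ear of $H$. If $|X|\leq6$, we conclude by Lemma \ref{lem:lobe}(b) and Lemma \ref{lem:short}, with $A=T(H-m)$ and $Y=X$. Otherwise the ear is of the third kind, and we let $P=z_1\ldots z_h$.

In the second case there is no such subgraph. Then $B$ itself has the second form of Lemma \ref{lem:base}, and we let $X=M$ and $P=z_1\ldots z_h$.

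In both cases, rename the vertices of $P$ as $p_1,\ldots,p_k$. We have $k\geq3$ and $|X\setminus P|\leq4$, and the outer neighbours of $P$ are in $X$. No vertex of $P$ is adjacent to $m$, so $P$ has no neighbour outside $M$. As $B\setminus P$ is connected, $P$ is a removable thread of $T$. Let $R$ and $O$ be defined as above.

We apply Lemma \ref{lem:long} with the covered set $A=T(M-p_k)$ and with $Y=(X\setminus P)\cup\{p_1,p_k\}$. Here $(R\cup O)\setminus Y=T\setminus X$. Condition (iii) follows from Lemma \ref{lem:lobe} applied in $T^-$: use part (b) with $M'=H-m$ in the first case, and part (a) with $x=a$ in the second. So $T[P']$ is covered for some detour $P'$ of $P$.

\paragraph{3) Correcting the detour.}
Among the detours $P'$ for which $T[P']$ is covered, choose one whose common prefix $p_1\ldots p_j$ with $P$ is longest. If $P'=P$, we are done. Otherwise $j\leq k-2$, since $P'$ is induced, and
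$$P'=p_1\ldots p_j\,b_1\ldots b_r,\qquad\text{with } b_1\neq p_{j+1},\quad r\geq2,\quad b_r=p_k.$$
We will find a detour $P^*$ that starts with $p_1\ldots p_{j+1}$ and such that $T[P^*]$ is covered, which is a contradiction.

Let $l>j$ be the smallest index such that $p_l$ has a neighbour among $b_2,\ldots,b_r$; we have $l\leq k-1$. Let $i\geq2$ be the largest index such that $b_i$ is adjacent to $p_l$. None of $p_{j+1},\ldots,p_l$ is on $P'$, by the choice of $l$ and because both paths are induced. Hence
$$P''=p_1\ldots p_l\,b_i\ldots b_r$$
is a detour of $P$.

Suppose that a vertex $b$ of $P''$ has neighbours in $O$. Then $b$ is on $P'$, so $O+b$ is a circle graph. By Lemma \ref{lem:basic}(c), $T[P'']$ is admissible. It has fewer than $\kappa$ components, so we can take $P^*=P''$. From now on, $P''$ is anticomplete to $O$. Thus $T[P'']$ is admissible and has $\kappa$ components.

Consider the connected set $K=R\cup\{p_1,\ldots,p_{j-1}\}\cup\{b_{i+1},\ldots,b_r\}$. The path $p_jb_1\ldots b_i$ is a thread of $R\cup P'$, and removing it leaves $K$. By Lemma \ref{lem:thread}(b) and Lemma \ref{lem:basic}(b), we have the following property.
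\begin{quote}
$(\ast)$ For every diagram $D$ of $T[P']$, the restriction $D|_{K\cup O}$ extends to the graph obtained from $K\cup O$ by adding a thread of any length, with the same outer neighbours as $p_jb_1\ldots b_i$.
\end{quote}
If $l\leq j+2$, apply Lemma \ref{lem:short} to $T[P'']$, with $A=T[P']$ and $Y=\{p_j,\ldots,p_l,b_i\}$. By $(\ast)$, $T[P'']$ is covered, and we take $P^*=P''$.

Suppose finally that $l\geq j+3$. Let $Q=\{p_{j+2},\ldots,p_{l-1}\}$ and $A=T[P']\cup Q$. The only vertex of $T[P']$ that can have a neighbour in $Q$ is $b_1$. So $A$ is admissible, by Lemma \ref{lem:basic}(c) and (d). We claim that $A$ is covered.
\begin{itemize}
\item If $b_1$ has no neighbour in $Q$, add the vertices of $Q$ in order, using the last statement of Lemma \ref{lem:short}.
\item Otherwise $(Q,b_1)$ is a lobe of $A$, and $T[P']+x$ is covered for every $x\in Q$ by the same statement. The set $A$ has at most $\kappa$ components, and $|Q|<|M|$. So $A$ is covered, by assumption or by induction.
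\end{itemize}

Now apply Lemma \ref{lem:long} to the removable thread $p_{j+1}\ldots p_l$ of $T[P'']$, with this set $A$ and with $Y=\{p_j,p_{j+1},p_l,b_i\}$. Condition (iii) is given by $(\ast)$. We obtain a detour $\Gamma$ of this thread such that $T[P''][\Gamma]$ is covered. Then $P^*=p_1\ldots p_j\,\Gamma\,b_i\ldots b_r$ is a detour of $P$ that starts with $p_1\ldots p_{j+1}$, and $T[P^*]=T[P''][\Gamma]$.
\end{proof}

\begin{lem}\label{lem:all}
Every admissible set $T$ is covered.
\end{lem}

\begin{proof}
We use induction on the number of components of $T$, the empty set being covered. If $T$ is connected and $Z=\{m\}$, let $C=T$; the set $\{m\}$ is contained in the first solution. Otherwise, let $C$ be a component of $T$ that avoids $Z$, and let $m\in C$. Then $T\setminus C$ is covered by induction, and so is $(T\setminus C)+m$ by Lemma \ref{lem:short}.

In both cases $(T\setminus C)+m$ is covered, and we are done if $C=\{m\}$. Otherwise $(C-m,m)$ is a lobe of $T$. It satisfies the assumption of Lemma \ref{lem:main}, by the last statement of Lemma \ref{lem:short}.
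\end{proof}

A solution is maximal, so it is visited as soon as it is covered. We have proved the following.

\begin{thm}\label{thm:circle}
The maximal induced circle subgraphs of a graph can be enumerated with polynomial delay and exponential space. The same holds for those containing a prescribed vertex.
\end{thm}

\section{Permutation graphs}\label{sec:perm}

A graph is a permutation graph if and only if it becomes a circle graph when a universal vertex is added (see \cite{golumbic}). Indeed, in a diagram $u\alpha u\beta$ where $u$ crosses every chord, the words $\alpha$ and $\beta$ give the orders of the segments on the two lines, and conversely.

Let $G^+$ be obtained from $G$ by adding a universal vertex $u$. Then $S$ is a maximal induced permutation subgraph of $G$ exactly when $S+u$ is a maximal induced circle subgraph of $G^+$. It therefore suffices to run the algorithm of Section \ref{sec:circle} on $G^+$ with $Z=\{u\}$.

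\begin{thm}\label{thm:perm}
The maximal induced permutation subgraphs of a graph can be enumerated with polynomial delay and exponential space.
\end{thm}

\section{Connected solutions}\label{sec:conn}

Following \cite{cks,cu,cao}, one may also ask for the sets that are maximal among the \emph{connected} induced subgraphs in $\Pi$. Two changes are needed. The function $\complete$ now adds only vertices that keep the set connected. This still gives a solution, because a connected set can be grown to any connected superset one vertex at a time. Also, each move now produces one neighbour for every component of $\hat S$, by completing this component.

\begin{thm}\label{thm:conn}
The maximal connected induced circle subgraphs of a graph, and its maximal connected induced permutation subgraphs, can be enumerated with polynomial delay and exponential space.
\end{thm}

\begin{proof}
For circle graphs, take $Z=\varnothing$ and start from the completion of any vertex. A connected subset of $\hat S$ lies in one component of $\hat S$. So Lemmas \ref{lem:short} and \ref{lem:long} remain true for connected sets $T$, for which $O=\varnothing$. In particular, single vertices are covered.

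In the proofs of Lemmas \ref{lem:main} and \ref{lem:all} with $\kappa=1$, all the sets shown to be covered are connected, with one exception: the set $A$ of Step 3, when $b_1$ has no neighbour in $Q$. In that case we use $A+p_{j+1}$ instead. The neighbours of $p_{j+1}$ in $T[P']$ are $p_j$ and possibly $b_1$, which are adjacent and have degree two in $T[P']$. So $T[P']+p_{j+1}$ is covered, by Lemmas \ref{lem:thread}(a) and \ref{lem:short}. The vertices of $Q$ are then added in order, each as a pendant vertex.

For permutation graphs, work in $G^+$ with $Z=\{u\}$. Here connectivity and components are taken after removing $u$, and $u$ is kept in every solution. Lemma \ref{lem:short} holds whenever $T-u$ is connected, so all sets $\{u,x\}$ are covered. It remains to prove Lemma \ref{lem:main} when $T-u$ is connected, and to apply it to the lobe $(T-u,u)$.

For a lobe $(M,m)$ with $u\notin M$, the vertex $u$ is a copy of $m$. Hence $m$ is adjacent to all of $M$, and $M$ is a module. So no thread appears in Step 2, and Step 3 is not needed. Each set used in Steps 1 and 2 is obtained from $T$ by replacing a module of $T-u$ by a nonempty connected subset of it. This keeps $T-u$ connected, so these two steps apply unchanged.
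\end{proof}

\end{document}
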